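# Frenkel–Kontorova equilibria on quasicrystals without a non-degeneracy hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treviño proved that generalized Frenkel–Kontorova models on quasicrystals have equilibria of prescribed type at large coupling, provided that the potential has a non-degenerate critical point. We remove this hypothesis, in all dimensions, for uniformly convex interactions and for interactions of power growth. For the standard model, every $C^2$ pattern-equivariant or almost periodic potential admits equilibria with every rotation vector at large coupling, and we determine exactly which types occur. For uniformly convex interactions we also find the asymptotically sharp coupling threshold. It is governed by the convex hull of the range of the gradient of the potential.

## 1. Introduction

A *configuration* is a map $u:\mathbb Z^r\to\mathbb R^d$. Let $Q_i(u)$ be the gradient, with respect to $u_i$, of a formal interaction energy. An *equilibrium* for the potential $V$ and the coupling $\lambda>0$ is a solution of
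$$Q_i(u)+\lambda\nabla V(u_i)=0\qquad(i\in\mathbb Z^r).\tag{1}$$
It has *type* $h$ if $\|u-h\|_\infty<\infty$. A linear $h$ prescribes a rotation vector. The *standard model* is $Q=-\Delta$, where $(\Delta u)_i=\sum_{|k|=1}(u_{i+k}-u_i)$. An equilibrium has a *phonon gap* if the linearization of (1) is invertible on $\ell^2$.

### 1.1 Previous results

The known results at large coupling use the anti-integrable limit of Aubry and Abramovici [AA], which MacKay and Meiss [MM] applied to symplectic maps of any dimension.

* Treviño [T, Theorem 1] considers $C^3$ potentials that are pattern-equivariant for a repetitive Delone set of finite local complexity. The interaction has bounded first and second derivatives at bounded distance from $h$. If $V$ has a **non-degenerate critical point**, equilibria of type $h$ exist for large $\lambda$.
* Du and Su [DS] treat linear $h$ and invariant, locally Lipschitz $Q$. They assume the **Aubry criterion**: $|\nabla V(x)-\nabla V(y)|\ge m|x-y|$, with $m>0$, on balls of fixed radius about a relatively dense set of critical points. They verify it for $C^2$ pattern-equivariant or almost periodic potentials with a non-degenerate critical point, and prove hyperbolicity for chains. An and Su [AS] prove that these chains have a phonon gap.

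In other regimes, [GGP] constructs minimal configurations with prescribed limit $u_i/i$ when $r=d=1$, and KAM theory treats perturbative problems with Diophantine frequencies [ALSWY].

The large-coupling results all continue isolated critical points of $V$. For $d\ge2$ there may be none. One can even have $\det\nabla^2V\equiv0$ although $V$ is constant in no direction. An example is a sum of cylindrical bumps around three disjoint periodic families of lines parallel to the axes of $\mathbb R^3$.

### 1.2 Potentials

Write $H=\nabla^2V$. Call $V\in C^2(\mathbb R^d)$ *recurrent* if $V,\nabla V,H$ are bounded, $H$ is uniformly continuous, and every *return set*
$$\{y:\ \|V(y+\cdot)-V(x+\cdot)\|_{C^2(B_R)}<\varepsilon\}\qquad(x\in\mathbb R^d,\ R,\varepsilon>0)$$
is relatively dense. By uniform continuity, each return set then contains balls of a fixed radius about a relatively dense set of points.

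Periodic $C^2$ functions, and functions almost periodic in the $C^2$ norm, are recurrent. So is every $C^2$ function that is pattern-equivariant for a repetitive Delone set $\Lambda$ of finite local complexity. Pattern-equivariance means that $V(x)$ depends only on $(\Lambda-x)\cap B_{R_0}$ for some $R_0$. Repetitivity gives exact returns, and finite local complexity gives boundedness and uniform continuity.

Put
$$K=\overline{\operatorname{conv}}\,\nabla V(\mathbb R^d),\qquad E=\operatorname{span}K.$$
Then $E^\perp$ is the space of directions in which $V$ is constant. Thus $E=\mathbb R^d$ says only that $V$ is not a function of fewer variables.

### 1.3 New results

**Theorem 1 (standard model).** *Let $V$ be any recurrent potential and let $Q=-\Delta$. For $h:\mathbb Z^r\to\mathbb R^d$ the following are equivalent:*

1. *An equilibrium of type $h$ exists for some $\lambda>0$.*
2. *An equilibrium of type $h$ exists for all sufficiently large $\lambda$.*
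3. *$\Delta h$ is bounded, and the $E^\perp$-component of $h$ is at bounded distance from a harmonic map $\mathbb Z^r\to E^\perp$.*

*Moreover, there is $\lambda_0(V,r)$ such that for $\lambda\ge\lambda_0$ every linear $h$ is the type of an equilibrium.*

For example, let $V$ be any $C^2$ function on $\mathbb T^d$. For large $\lambda$, the map $(x,y)\mapsto(x+y+\lambda\nabla V(x),\,y+\lambda\nabla V(x))$ has orbits of every rotation vector.

To describe more general interactions, let $\kappa:\mathbb Z^r\to[0,\infty)$ satisfy $\sum_k\kappa(k)(1+|k|^2)<\infty$. Let $\mathcal A(\kappa)$ be the set of matrices of $d\times d$ blocks with $A_{ij}=A_{ji}^{\mathsf T}$ and $\|A_{i,i+k}\|\le\kappa(k)$. They have norm at most $\kappa_0=\sum_k\kappa(k)$ on every $\ell^q$.

Call $Q$ *$\kappa$-regular* on a convex set $X\subset h+\ell^\infty$ if there are matrices $A(u)\in\mathcal A(\kappa)$, $u\in X$, such that
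$$Q(u')-Q(u)=A[u,u'](u'-u),\qquad A[u,u']=\int_0^1A(u+t(u'-u))\,dt,$$
and the entries of $A(u)$ are continuous in the product topology on bounded subsets of $X$. Thus $A(u)$ is the Hessian of the interaction.

Write $(D\varphi)_i=(\varphi_{i+e_l}-\varphi_i)_{l=1}^r$. Call $Q$ *$(\kappa,c)$-elastic at $h$*, where $c>0$, if it is $\kappa$-regular on $h+\ell^\infty$ and each $A=A(u)$ satisfies
$$\langle A\varphi,\varphi\rangle\ge c\|D\varphi\|_2^2\quad\text{for all finitely supported }\varphi.\tag{2}$$
Examples are $-\Delta$ and finite-range convex pair interactions that have uniformly bounded Hessians and are uniformly convex on nearest neighbours. The definition also allows infinite range, many-body terms and dependence on the site.

**Theorem 2 (sharp threshold).** *Let $V$ be recurrent with $E=\mathbb R^d$. Then $0\in\operatorname{int}K$. Given $r,\kappa,c$ and $\theta\in(0,1)$, there are $\lambda_0,C,\nu>0$ with $\nu\lambda_0\ge2$ and the following property. Suppose that $\lambda\ge\lambda_0$, that $Q$ is $(\kappa,c)$-elastic at $h$, and that*
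$$-Q_i(h)\in\theta\lambda K\quad\text{for all }i.\tag{3}$$
*Then (1) has a family of distinct solutions indexed by $\{1,\dots,\lfloor\nu\lambda\rfloor\}^{\mathbb Z^r}$. Each satisfies $\|u-h\|_\infty\le C\lambda$, and its linearization has an inverse of norm at most $C$ on $\ell^2$ and on $\ell^\infty$.*

In particular, type $h$ occurs whenever $\lambda\ge C'(1+\|Q(h)\|_\infty)$. Conversely, every equilibrium satisfies $-Q_i(u)\in\lambda K$. So a type occurs *if* it has a representative with forces in $\theta\lambda K$, and *only if* it has one with forces in $\lambda K$. This improves [T, DS] for these interactions even when $V$ is non-degenerate, since their arguments need $Q(h)/\lambda$ to lie in a small neighbourhood of $0$.

The next theorem covers the power-law interactions mentioned in [T], the long-range cubic force of [DS], and non-convex examples such as $W(\xi)=(|\xi|^2-1)^2$.

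**Theorem 3 (power growth).** *Let $p>2$ and $W_p(\xi)=|\xi|^p/p$. Let $W\in C^2(\mathbb R^d)$ be even, with $\nabla^2W(\xi)=\nabla^2W_p(\xi)+o(|\xi|^{p-2})$ at infinity. Let*
$$Q_i(u)=\sum_{k\ne0}c_k\nabla W(u_i-u_{i+k}),$$
*where $c_k=c_{-k}\ge0$, $c_k>0$ for $|k|=1$, and $\sum c_k|k|^p<\infty$. Let $V$ be recurrent with $E=\mathbb R^d$. There are $\lambda_0,\varepsilon_0,C>0$ such that, for $\lambda\ge\lambda_0$ and $s=\lambda^{1/(p-1)}$, every $h$ with $\operatorname{Lip}(h)\le\varepsilon_0s$ lies within distance $Cs$ of an equilibrium with a phonon gap.*

Our interactions form a smaller class than that of [T]. Some restriction is unavoidable once non-degeneracy is dropped (Example C). Section 7 also shows that (3) cannot be relaxed to any $\theta>1$, that the displacement $C\lambda$ has the optimal order, and that large coupling is needed even for linear $h$.

### 1.4 Method and credit

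We show that $V$ is exactly cylindrical on many infinite tubes and non-degenerate across them. A particle in such a tube is held in the transverse directions by a force of order $\lambda$, and slides freely along the tube. We place nearby particles in different tubes so that their forces have the required average and no sliding direction is common to all of them.

The completeness of the flat leaves in Section 2 is classical [HN], and we reprove it. Florit and Ziller [FZ] use recurrence in finite volume to obtain a similar splitting for Riemannian manifolds. Section 3 uses the IMS localization formula and slowly varying cutoffs, as in Sjöstrand's proof of Wiener's lemma [S]. Replacing a force by a mixture of admissible forces is the idea behind relaxation of differential inclusions.

We use the Kakutani–Fan–Glicksberg theorem [G]: a set-valued self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point if its graph is closed and its values are nonempty and convex. We always apply it in the product topology.

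## 2. The geometry of recurrent potentials

**Proposition 4 (cylinder theorem).** *Let $V$ be recurrent and let $\Omega\subset\mathbb R^d$ be an open set meeting $\nabla V(\mathbb R^d)$. Let $k$ be the maximal rank of $H$ on $(\nabla V)^{-1}(\Omega)$, and put*
$$U=\{x:\ \nabla V(x)\in\Omega,\ \operatorname{rank}H(x)=k\}.$$
*Then $U$ is open, $\ker H$ is locally constant on $U$, and $V(x+t)=V(x)$ for $x\in U$ and $t\in\ker H(x)$.*

*Proof.* Rank is lower semicontinuous, so $U$ is open. The case $k=d$ is trivial. If $k=0$, a nonempty level set of $\nabla V$ is open and closed, so $V$ is affine and hence constant. Assume $0<k<d$. Let $P(x)$ be the orthogonal projection onto $\ker H(x)$.

*Step 1: local leaves.* Let $x\in U$. The constant rank theorem gives a $C^1$ chart $\psi(y,z)$, defined on a product of balls in $\mathbb R^{d-k}\times\mathbb R^k$, with $\psi(0,0)=x$ and $\nabla V(\psi(y,z))=g(z)$. Hence $\operatorname{im}H(\psi(y,z))=\operatorname{im}g'(z)$. Since $H$ is symmetric, its kernel is a space $T(z)$ independent of $y$.

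As $\partial_y\psi$ takes values in $T(z)$, the map $\psi(\cdot,z)$ parametrizes an open piece of $\psi(0,z)+T(z)$. Thus $\nabla V$ and $P$ are constant near $x$ in $x+\ker H(x)$.

Choose $y_1,\dots,y_{d-k}$ so that the vectors $\psi(y_l,z)-\psi(0,z)$ are independent at $z=0$. They form a $C^1$ basis of $T(z)$ for small $z$. So $P$ is $C^1$ on $U$.

*Step 2: the leaves are complete.* Fix $t\in\mathbb R^d$. On $U$ put $X(x)=P(x)t$, $J=X'$ and $\Phi_s(x)=x+sX(x)$.

Suppose that the segment from $x$ to $\Phi_s(x)$ lies in $U$. By Step 1 and connectedness, $\nabla V$ and $P$ are constant on it. The same holds for nearby starting points. Differentiating $\nabla V\circ\Phi_s=\nabla V$ gives
$$H(\Phi_sx)\,(I+sJ(x))=H(x).\tag{4}$$
At a first exit time from $U$, both identities would persist by continuity. The exit point would then have gradient in $\Omega$ and rank at least $k$, so it would lie in $U$. Hence there is no exit. It follows that $\Phi_s$ is a $C^1$ flow on $U$ that preserves $\nabla V$ and $P$, and that (4) holds for all real $s$.

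*Step 3: an invariant measure.* Let $N=\operatorname{im}H(x)$ and $\pi=I-P(x)$. By Step 1, $J(x)$ vanishes on $N^\perp$. Therefore $\det(I+sJ)=\det(I_N+s\pi J|_N)$, and (4) reads
$$H(\Phi_sx)|_N\,(I_N+s\pi J|_N)=H(x)|_N.$$
Taking determinants shows that $\Phi_s$ preserves the measure $\mu$ on $U$ with density $|\det(H(x)|_N)|$. This density is bounded. Taking inverses shows that the pseudo-inverse $H^+$ satisfies
$$H^+(\Phi_sx)=H^+(x)+sG(x),\qquad G(x)=\pi J(x)H^+(x).\tag{5}$$

*Step 4: $G=0$.* Suppose $G(x_0)\ne0$. Put $C_0=2\|H^+(x_0)\|$, $c_0=\|G(x_0)\|/2$ and
$$O=\{x\in U:\ \|H^+(x)\|<C_0,\ \|G(x)\|>c_0\}.$$
By (5), $\Phi_s(O)\cap O=\emptyset$ for $|s|\ge s_0:=2C_0/c_0$.

We claim that $O$ contains a return set of $x_0$. Let $V(y_n+\cdot)\to V(x_0+\cdot)$ in $C^2(B_{|t|+1})$. Then $y_n\in U$ eventually. The kernel projection and the pseudo-inverse are continuous on symmetric matrices of rank $k$. So $X(y_n)\to X(x_0)$, $H^+(y_n)\to H^+(x_0)$ and $H^+(\Phi_1y_n)\to H^+(\Phi_1x_0)$. By (5), $G(y_n)\to G(x_0)$. Thus $y_n\in O$ eventually, which proves the claim.

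The density of $\mu$ is at least $C_0^{-k}$ on $O$. Hence $\mu(O\cap B_R)\ge c'R^d$ for large $R$, with $c'>0$. The sets $\Phi_{ns_0}(O\cap B_R)$, for integers $0\le n\le R$, are disjoint and lie in $B_{(1+s_0|t|)R}$. This gives $c'R^{d+1}\le C'R^d$, a contradiction.

*Step 5: conclusion.* Now $\pi J=0$ for every $t$. That is, $(I-P)\partial P=0$ for each partial derivative $\partial$. Transposing gives $(\partial P)(I-P)=0$. Differentiating $P^2=P$ then yields $2\partial P=\partial P$, so $P$ is locally constant. By Step 2, $V$ is affine on $x+\ker H(x)$. Being bounded, it is constant there. ∎

Call $x$ a *good point* if $x\in U$ for some $\Omega$, and call $\nabla V(x)$ a *good force*. Since $\Omega$ is arbitrary, good forces are dense in $\nabla V(\mathbb R^d)$.

A *$(\rho,\sigma)$-trap* is a point $a$, its centre, together with an orthogonal projection $\pi$ such that:

* $\pi\nabla V(a)=\nabla V(a)$;
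* for the *tube* $Z=\{x:|\pi(x-a)|\le\rho\}$, every $S\in\overline{\operatorname{conv}}\,H(Z)$ satisfies
$$S=S\pi,\qquad|S\xi|\ge\sigma|\pi\xi|\quad(\xi\in\mathbb R^d).\tag{6}$$

These conditions persist when $\rho$ or $\sigma$ is decreased.

**Lemma 5.** *Let $V$ be recurrent with $E=\mathbb R^d$.*

*(a) Let $x$ be good, $b=\nabla V(x)$ and $N=\operatorname{im}H(x)$. Then $b\in N$, $\nabla V=b$ on $x+N^\perp$, and all vectors of $N$ near $b$ are good forces.*

*(b) For each good force $b$ there are $\rho,\sigma>0$ such that, for every $\delta>0$, the centres $a$ of $(\rho,\sigma)$-traps with $|\nabla V(a)-b|\le\delta$ form a relatively dense set.*

*(c) We have $0\in\operatorname{int}K$. For $\theta\in(0,1)$ there are distinct nonzero good forces $b_1,\dots,b_n$ with $\theta K\subset\operatorname{int}\operatorname{conv}\{b_j\}$.*

*Proof.* (a) By Proposition 4, $V$ is invariant under $N^\perp$ on a tube around $x+N^\perp$. So $\nabla V$ is invariant there and takes values in $N$. Apply the inverse function theorem to $\nabla V:x+N\to N$ near $x$.

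(b) Let $b=\nabla V(x)$ with $x\in U$. Choose $\sigma>0$ so that the nonzero eigenvalues of $H(x)$ have modulus at least $3\sigma$. Choose $0<\varepsilon\le\sigma$ with $B(b,2\varepsilon)\subset\Omega$. Choose $\rho>0$ so that $\nabla V$ and $H$ change by at most $\varepsilon$ over distances at most $\rho$.

The points $a$ with $|\nabla V(a)-b|<\min(\varepsilon,\delta)$ and $\|H(a)-H(x)\|<\varepsilon$ are relatively dense. On $\overline B(a,\rho)$ we have $\nabla V\in\Omega$ and $\|H-H(x)\|<2\sigma$, so this ball lies in $U$. By Proposition 4, $\operatorname{im}H$ is constant on it. Let $\pi$ be the projection onto this space. The same proposition gives $H(Z)=H(\overline B(a,\rho))$ and $\pi\nabla V(a)=\nabla V(a)$.

Each $S\in\overline{\operatorname{conv}}\,H(Z)$ therefore satisfies $S=S\pi$ and $\|S-H(a)\|\le\sigma$. The nonzero eigenvalues of $H(a)$ have modulus at least $2\sigma$, so (6) follows.

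(c) If $0\notin\operatorname{int}K$, there is $e\ne0$ with $e\cdot\nabla V\ge0$ everywhere. This function is positive somewhere because $E=\mathbb R^d$. By recurrence, its integral over $B_R$ is at least $c'R^d$ for large $R$. By the divergence theorem that integral is $O(R^{d-1})$, a contradiction.

Thus $\theta K$ is a compact subset of $\operatorname{int}K$. Since $K$ is the closed convex hull of the good forces, $\operatorname{int}K$ is the union of the interiors of polytopes with good vertices. By compactness, one such polytope contains $\theta K$ in its interior. Take its vertices. ∎

## 3. Lattice estimates

For an integer $L\ge1$, the *$L$-cubes* are $I_z=Lz+\{0,\dots,L-1\}^r$, $z\in\mathbb Z^r$. Let $I_z^*$ be the concentric cube of side $5L$, and write $\|\varphi\|_I$ for the $\ell^2$ norm on $I$. The cutoff
$$\eta_z(i)=\max\{0,\min\{1,\,2-\operatorname{dist}_\infty(i,I_z)/L\}\}$$
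is $1/L$-Lipschitz, is supported in $I_z^*$, and equals $1$ within distance $L$ of $I_z$.

Let $A\in\mathcal A(\kappa)$, $\varphi\in\ell^\infty$ and $\eta=\eta_z$. Symmetry of $A$ gives
$$\langle A\eta\varphi,\eta\varphi\rangle=\langle A\varphi,\eta^2\varphi\rangle-\tfrac12\sum_{i,j}(\eta(i)-\eta(j))^2\,\varphi_i\cdot A_{ij}\varphi_j.$$
Only terms with $i$ or $j$ in $I_z^*$ contribute. Hence
$$\langle A\eta_z\varphi,\eta_z\varphi\rangle\le\langle A\varphi,\eta_z^2\varphi\rangle+L^{-2}\|\varphi\|_{I_z^*}\sum_k\kappa(k)|k|^2\|\varphi\|_{I_z^*+k}.\tag{7}$$
Each set $I_z^*+k$ meets at most $6^r$ of the $L$-cubes. For fixed $k$, each $L$-cube meets at most $6^r$ of these sets.

**Lemma 6.** *For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon,r,\kappa,c$, such that*
$$\|D\varphi\|_1\le\varepsilon\|\varphi\|_1+C_\varepsilon\|A\varphi\|_1$$
*for all $A\in\mathcal A(\kappa)$ satisfying (2) and all finitely supported $\varphi$.*

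*Proof.* Put $[\varphi]=\sum_z\|\varphi\|_{I_z}$, so that $[\varphi]\le\|\varphi\|_1\le L^{r/2}[\varphi]$. By (2) and (7),
$$c\|D\varphi\|_{I_z}^2\le\|\varphi\|_{I_z^*}\Big(\|A\varphi\|_{I_z^*}+L^{-2}\sum_k\kappa(k)|k|^2\|\varphi\|_{I_z^*+k}\Big).$$
Take square roots, sum over $z$ and apply Cauchy–Schwarz. This gives $[D\varphi]^2\le C[\varphi](\|A\varphi\|_1+L^{-2}[\varphi])$. Therefore
$$[D\varphi]\le C_2\big(L^{-1}[\varphi]+L\|A\varphi\|_1\big),\tag{8}$$
with $C_2$ independent of $L$.

Fix an integer $m\ge2C_2$ and take $L=m\ell$. On an $\ell$-cube $I$, with mean value $\bar\varphi$, the discrete Poincaré inequality gives $\|\varphi-\bar\varphi\|_I\le\ell\|D\varphi\|_I$. Also $\|\bar\varphi\|_I\le\ell^{-r/2}\sum_I|\varphi_i|$. Combining the $\ell$-cubes inside each $I_z$ and summing over $z$, we get
$$[\varphi]\le\ell[D\varphi]+\ell^{-r/2}\|\varphi\|_1.$$
Insert this in (8) and absorb the term $(C_2/m)[D\varphi]$. The result is
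$$\|D\varphi\|_1\le L^{r/2}[D\varphi]\le2C_2\big(m^{r/2}L^{-1}\|\varphi\|_1+L^{1+r/2}\|A\varphi\|_1\big).$$
Take $\ell$ large. ∎

**Lemma 7 (producing oscillating forces).** *Given $\delta,F>0$ and an integer $M\ge1$, there is $C_3=C_3(\delta,F,M,r,\kappa,c)$ with the following property. Let $Q$ be $(\kappa,c)$-elastic at $h$. Suppose that $\|f\|_\infty\le F$ and that the mean of $f$ on every $M$-cube has norm at most $\delta$. Then for each $\lambda>0$ there is $v$ with*
$$\|v-h\|_\infty\le C_3\lambda,\qquad\|Q(v)-Q(h)-\lambda f\|_\infty\le2\delta\lambda.$$

*Proof.* Let $A\in\mathcal A(\kappa)$ satisfy (2), and let $\varphi$ be finitely supported. On each $M$-cube, split $\varphi$ into its mean and the remainder. This and Lemma 6 give
$$|\langle f,\varphi\rangle|\le\delta\|\varphi\|_1+C(M,r)F\|D\varphi\|_1\le2\delta\|\varphi\|_1+C_3\|A\varphi\|_1.$$
By Hahn–Banach, the functional $(\varphi,A\varphi)\mapsto\langle f,\varphi\rangle$ extends to $\ell^1\oplus\ell^1$ with the same bound. Since $A$ is symmetric, we obtain $f=e+Aw'$ with $\|e\|_\infty\le2\delta$ and $\|w'\|_\infty\le C_3$.

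On the compact convex set $Y=\{w:\|w\|_\infty\le C_3\}$ consider the map
$$w\mapsto\{w'\in Y:\ \|A[h,h+\lambda w]w'-f\|_\infty\le2\delta\}.$$
Its values are convex, and we have just shown that they are nonempty. Its graph is closed by dominated convergence. For a fixed point $w$, take $v=h+\lambda w$. ∎

Let $\pi=(\pi_i)$ be a family of orthogonal projections, acting site by site. Call $A$ *$\gamma$-pinned* if
$$\langle A\varphi,\varphi\rangle\ge\gamma\|\varphi\|_2^2\quad\text{for all finitely supported }\varphi\text{ with }\pi\varphi=0.$$

**Lemma 8.** *Given $\gamma,\sigma>0$, there is $C_1=C_1(r,\kappa,\gamma,\sigma)$ with the following property. Let $A\in\mathcal A(\kappa)$ be $\gamma$-pinned. Let $S=\operatorname{diag}(S_i)$ be bounded, with each $S_i$ symmetric and satisfying (6) for $\pi_i$. For $\lambda\ge C_1$ and $q\in\{2,\infty\}$, the operator $A+\lambda S$ is invertible on $\ell^q$, and*
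$$\|(A+\lambda S)^{-1}\|\le C_1,\qquad\|\pi(A+\lambda S)^{-1}\|\le C_1/\lambda.$$

*Proof.* Put $\tau=I-\pi$ and $A_T=\tau A\tau$. On $\tau\ell^2$, this operator has an inverse of norm at most $1/\gamma$.

For $\varphi\in\tau\ell^\infty$ put $m=\sup_z\|\varphi\|_{I_z}$. Pinning and (7) give
$$\gamma m^2\le Cm\big(L^{r/2}\|A_T\varphi\|_\infty+L^{-2}m\big),$$
with $C=C(r,\kappa)$. Fixing $L$ large yields $\|\varphi\|_\infty\le m\le C'\|A_T\varphi\|_\infty$. Given $f\in\tau\ell^\infty$, solve $A_T\varphi=f$ in $\tau\ell^2$ for finite truncations of $f$. The solutions are uniformly bounded, and a pointwise limit of a subsequence solves the equation for $f$. So $A_T$ is also invertible on $\tau\ell^\infty$, with inverse bounded by $C'$.

Now write $x=\pi\varphi$. The equation $(A+\lambda S)\varphi=f$ is equivalent to $\tau\varphi=A_T^{-1}\tau(f-Ax)$ together with
$$\big(\lambda S+\pi A-\pi AA_T^{-1}\tau A\big)x=\pi f-\pi AA_T^{-1}\tau f.$$
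On $\pi\ell^q$ we have $\|S^{-1}\|\le1/\sigma$, and the other operators are bounded in terms of $r,\kappa,\gamma$. For large $\lambda$, a Neumann series gives a unique solution, with $\|x\|_q\le C''\|f\|_q/\lambda$. Both estimates follow. ∎

We will verify pinning with the next lemma. Note that for a trap $(a,\pi)$, the condition $\pi\xi=0$ implies $\nabla V(a)\cdot\xi=0$.

**Lemma 9.** *Let $\Gamma$ be a finite connected graph, $\Gamma_0$ a set of its vertices, and $(g_i)_{i\in\Gamma_0}$ vectors spanning $\mathbb R^d$. There are $\delta_0,\mu_0>0$ such that*
$$\sum_{\text{edges }ij}|\varphi_i-\varphi_j|^2\ge\mu_0\sum_{i\in\Gamma}|\varphi_i|^2$$
*whenever each $\varphi_i$, $i\in\Gamma_0$, is orthogonal to some vector within $\delta_0$ of $g_i$.*

*Proof.* Otherwise, a limit of normalized counterexamples is a nonzero constant that is orthogonal to every $g_i$. ∎

## 4. From approximate to exact equilibria

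**Proposition 10.** *Let $(a_i,\pi_i)$ be $(\rho,\sigma)$-traps with tubes $Z_i$, and let $C_1$ be as in Lemma 8. Suppose that*
$$\lambda\ge C_1,\qquad\sup_i|Q_i(a)+\lambda\nabla V(a_i)|\le\beta,\qquad C_1\beta\le\rho\lambda.$$
*Suppose also that $Q$ is $\kappa$-regular on $X=\{u:\|u-a\|_\infty\le C_1\beta\}$, with every $A(u)$ $\gamma$-pinned. Then (1) has a solution $u\in X$ with $u_i\in Z_i$ for all $i$. Its linearization has an inverse of norm at most $C_1$ on $\ell^2$ and on $\ell^\infty$.*

*Proof.* The set $Y=\{u\in X:u_i\in Z_i\text{ for all }i\}$ is nonempty, compact and convex. For $u\in Y$ put
$$S_i(u)=\int_0^1H(a_i+t(u_i-a_i))\,dt,\qquad\mathcal L(u)=A[a,u]+\lambda S(u).$$
With $f_i=Q_i(a)+\lambda\nabla V(a_i)$, equation (1) becomes $\mathcal L(u)(u-a)=-f$.

By Lemma 8, the equation $\mathcal L(u)(u'-a)=-f$ has exactly one solution $u'\in a+\ell^\infty$. It satisfies $\|u'-a\|_\infty\le C_1\beta$ and $\|\pi(u'-a)\|_\infty\le C_1\beta/\lambda\le\rho$, so $u'\in Y$. The map $u\mapsto u'$ has closed graph by dominated convergence, so it has a fixed point. Finally, Lemma 8 applies to the linearization $A(u)+\lambda\operatorname{diag}H(u_i)$. ∎

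## 5. Proofs of Theorems 2 and 1

*Proof of Theorem 2.* Lemma 5(c) gives $0\in\operatorname{int}K$. All constants below are independent of $\lambda$, $h$ and $Q$.

*Step 1: constants.* Take $b_1,\dots,b_n$ from Lemma 5(c), ordered so that $b_1,\dots,b_d$ are independent. Take $\rho,\sigma$ valid in Lemma 5(b) for all of them. Choose $M_0$ so large that $M_0^r>d$ and
$$g^\sharp:=\frac{M_0^rg-(b_1+\dots+b_d)}{M_0^r-d}\in\operatorname{conv}\{b_j\}\quad\text{for all }g\in\theta K.\tag{9}$$
In every $M_0$-cube reserve $d$ sites, always in the same positions, and label them $1,\dots,d$.

Apply Lemma 9 to this cube and the vectors $b_1,\dots,b_d$, obtaining $\delta_0$ and $\mu_0$. Put $\gamma=c\mu_0$, and let $C_1$ be given by Lemma 8. Now fix $\delta>0$ with
$$\delta\le\delta_0,\qquad3\delta\le\min_j|b_j|,\qquad C_1(3+\kappa_0)\delta\le\rho.$$
By Lemma 5(b) there is $R$ such that, for each $j$, every ball of radius $R$ contains the centre $a$ of a $(\rho,\sigma)$-trap with $|\nabla V(a)-b_j|\le\delta$. Finally, choose a multiple $M$ of $M_0$ with $\sum_j|b_j|\le\delta M^r$.

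*Step 2: labelling the other sites.* Put $g_i=-Q_i(h)/\lambda\in\theta K$. In a given $M$-cube, let $\bar g\in\theta K$ be the mean of $g$, and let $n'=(M/M_0)^r(M_0^r-d)$ be the number of unreserved sites.

By (9), write $\bar g^\sharp=\sum\alpha_jb_j$ as a convex combination. Choose integers $n_j\ge0$ with $\sum n_j=n'$ and $|n_j-\alpha_jn'|\le1$. Give the label $j$ to $n_j$ unreserved sites. If $j(i)$ denotes the label of $i$, then
$$\sum_{i\text{ in the cube}}(b_{j(i)}-g_i)=\sum_j(n_j-\alpha_jn')b_j.$$
So $f_i=g_i-b_{j(i)}$ has mean of norm at most $\delta$ on every $M$-cube, and $\|f\|_\infty\le\operatorname{diam}K$. Lemma 7 gives $v$ with
$$\|v-h\|_\infty\le C_3\lambda,\qquad|Q_i(v)+\lambda b_{j(i)}|\le2\delta\lambda.$$

*Step 3: trapping.* Choose any $(\rho,\sigma)$-traps $(a_i,\pi_i)$ with
$$|a_i-v_i|\le\delta\lambda,\qquad|\nabla V(a_i)-b_{j(i)}|\le\delta.\tag{10}$$
This is possible when $\delta\lambda\ge R$. Then
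$$|Q_i(a)+\lambda\nabla V(a_i)|\le\beta:=(3+\kappa_0)\delta\lambda.$$
Summing Lemma 9 over the $M_0$-cubes gives $\|D\varphi\|_2^2\ge\mu_0\|\varphi\|_2^2$ for finitely supported $\varphi$ with $\pi\varphi=0$. By (2), every $A(u)$ is $\gamma$-pinned.

For $\lambda\ge C_1$, Proposition 10 gives an equilibrium with $u_i\in Z_i$ and with the required bounds on the inverse. It satisfies $\|u-h\|_\infty\le(C_3+\delta+\rho)\lambda$.

*Step 4: multiplicity.* Suppose that the tubes of two traps $(a,\pi)$ and $(a',\pi')$ meet. By (6), both projections have the same kernel as $H$ at a common point. So $\pi=\pi'$ and $|\pi(a-a')|\le2\rho$. Hence
$$|\nabla V(a)\cdot(a-a')|\le2\rho|\nabla V(a)|.\tag{11}$$

Put $R'=5(R+\rho)$ and $\nu=\delta/(2R')$, and assume $\nu\lambda\ge2$. At the site $i$ let $e=b_{j(i)}/|b_{j(i)}|$. For $1\le m\le\lfloor\nu\lambda\rfloor$ choose a trap centre $a^m$ within $R$ of $v_i+mR'e$, with gradient within $\delta$ of $b_{j(i)}$. Each of these satisfies (10).

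The condition $3\delta\le|b_{j(i)}|$ gives $\nabla V(a^m)\cdot e\ge|\nabla V(a^m)|/2>0$. So for $m\ne m'$,
$$|\nabla V(a^m)\cdot(a^m-a^{m'})|\ge(R'/2-2R)|\nabla V(a^m)|>2\rho|\nabla V(a^m)|.$$
By (11) the tubes are disjoint. We may choose $m$ independently at each site, and different choices give different equilibria in Step 3. ∎

*Proof of Theorem 1.* If $\Delta u=\lambda\nabla V(u)$, then $\Delta u$ is bounded and the $E^\perp$-component of $u$ is harmonic. So statement 1 implies statement 3. Clearly 2 implies 1.

Assume statement 3. The equation splits along $E\oplus E^\perp$, and the given harmonic map solves the $E^\perp$-part. If $E=\{0\}$ we are done. Otherwise $V|_E$ is recurrent, since return points project to return points, and its gradient spans $E$. Theorem 2 with $\theta=1/2$ solves the $E$-part for all large $\lambda$. If $h$ is linear, then $\Delta h=0$, so (3) always holds and the threshold does not depend on $h$. ∎

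## 6. Proof of Theorem 3

*Step 1: periodic forces.* By Lemma 5(c), choose good points $x_j$ whose forces $b_j$ are distinct and nonzero, with $0\in\operatorname{int}\operatorname{conv}\{b_j\}$. Put $N_j=\operatorname{im}H(x_j)$. We claim that
$$N_j\cap N_l\ne\{0\}\quad\text{for all }j,l.\tag{12}$$
For $j=l$ this holds because $b_j\in N_j$. For $j\ne l$, the planes $x_j+N_j^\perp$ and $x_l+N_l^\perp$ carry different values of $\nabla V$, so they are disjoint. Hence $N_j^\perp+N_l^\perp\ne\mathbb R^d$, which is (12).

Write $0=\sum\alpha_jb_j$ with $\alpha_j>0$ and $\sum\alpha_j=1$. For large $M$, label the sites of $\mathbb T_M=(\mathbb Z/M\mathbb Z)^r$ so that the label $j$ occurs $n_j$ times, with $t_j=\alpha_jM^r/n_j$ close to $1$. The vectors $g_i=t_{j(i)}b_{j(i)}$ define a point of the linear space
$$\mathcal N=\Big\{g\in\bigoplus_{i\in\mathbb T_M}N_{j(i)}:\ \sum_ig_i=0\Big\}.$$
By Lemma 5(a), this point and all nearby points of $\mathcal N$ consist of good forces spanning $\mathbb R^d$.

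For each nonempty proper subset $F\subset\mathbb T_M$, the linear map $g\mapsto\sum_Fg_i$ is not identically zero on $\mathcal N$. Indeed, by (12) we can put a nonzero vector at one site of $F$ and its negative at one site outside $F$. After a small perturbation in $\mathcal N$ we may therefore assume that
$$\sum_{i\in F}g_i\ne0\quad\text{whenever }\emptyset\ne F\subsetneq\mathbb T_M.\tag{13}$$

*Step 2: a periodic profile.* On maps $w:\mathbb T_M\to\mathbb R^d$ consider
$$\tfrac12\sum_{i\in\mathbb T_M}\sum_kc_kW_p(w_i-w_{i+k})+\sum_{i\in\mathbb T_M}g_i\cdot w_i.$$
This function is invariant under adding constants and is coercive modulo constants. A minimizer satisfies
$$\sum_kc_k\nabla W_p(w_i-w_{i+k})=-g_i.\tag{14}$$
Extend $w$ and $g$ periodically to $\mathbb Z^r$.

Call the bond $\{i,i+k\}$ *active* if $c_k>0$ and $w_i\ne w_{i+k}$. Sum (14) over a component $F$ of the graph of active bonds on $\mathbb T_M$. Internal bonds cancel in pairs, and bonds leaving $F$ contribute zero. So $\sum_Fg_i=0$, and (13) shows that the graph is connected.

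Lift a spanning tree to a finite tree $\Gamma\subset\mathbb Z^r$ of active bonds. It has one vertex in each residue class, so its $M\mathbb Z^r$-translates partition $\mathbb Z^r$. Define $A^0$ by
$$\langle A^0\varphi,\varphi\rangle=\tfrac12\sum_{i,k}c_k\,(\varphi_i-\varphi_{i+k})\cdot\nabla^2W_p(w_i-w_{i+k})(\varphi_i-\varphi_{i+k}).$$
The matrix $\nabla^2W_p(\xi)$ is nonnegative, and it is positive definite for $\xi\ne0$. Apply Lemma 9 on the translates of $\Gamma$. We obtain $\delta_0,\gamma>0$ such that $A^0$ is $2\gamma$-pinned for any traps with $|\nabla V(a_i)-g_i|\le\delta_0$. Take $\rho,\sigma$ valid in Lemma 5(b) for all the $g_i$.

*Step 3: rescaling.* Put $W^s(\xi)=s^{-p}W(s\xi)$. Since $p>2$, we have $W^s\to W_p$ in $C^2_{\rm loc}$ as $s\to\infty$. For $s\ge1$ we also have
$$\|\nabla^2W^s(\xi)\|\le C(1+|\xi|^{p-2}),\qquad|\nabla W^s(\xi)|\le C(1+|\xi|^{p-1}).$$
Dividing (1) by $s^{p-2}$ gives $\widetilde Q_i(u)+s\nabla V(u_i)=0$, where
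$$\widetilde Q_i(u)=s\sum_kc_k\nabla W^s(\xi_{ik}),\qquad\xi_{ik}=(u_i-u_{i+k})/s.$$
The derivative $A(u)$ of $\widetilde Q$ has blocks $A_{i,i+k}=-c_k\nabla^2W^s(\xi_{ik})$ for $k\neq0$, and $A_{ii}=-\sum_{k\ne0}A_{i,i+k}$.

For $\varepsilon\le1$, call $u$ *$\varepsilon$-close* if $|\xi_{ik}-(w_i-w_{i+k})|\le\varepsilon|k|$ for all $i,k$. For such $u$ we have $A(u)\in\mathcal A(\kappa)$, where $\kappa(k)=C'c_k|k|^{p-2}$ for $k\ne0$ and $\kappa(0)=\sum_{k\ne0}\kappa(k)$. This $\kappa$ has a finite second moment and is independent of $s$. Moreover $\widetilde Q$ is $\kappa$-regular on any $\ell^\infty$-ball of such configurations.

By dominated convergence in $k$, uniformly over $\varepsilon$-close $u$,
$$\|A(u)-A^0\|_{\ell^2\to\ell^2}\to0,\qquad\|\widetilde Q(u)/s+g\|_\infty\to0\qquad(\varepsilon\to0,\ s\to\infty).\tag{15}$$
The second limit uses (14).

*Step 4: trapping.* Fix $\varepsilon_1\le1$ so that, for large $s$, the first norm in (15) is at most $\gamma$ on $\varepsilon_1$-close configurations. Let $C_1=C_1(r,\kappa,\gamma,\sigma)$. Fix $0<\delta\le\delta_0$ with $2\delta C_1\le\min(\rho,\varepsilon_1/4)$. Then fix $\varepsilon_0\le\varepsilon_1/4$ so that, for large $s$, the second norm in (15) is at most $\delta$ on $2\varepsilon_0$-close configurations.

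Let $\operatorname{Lip}(h)\le\varepsilon_0s$. By Lemma 5(b), choose traps with $|\nabla V(a_i)-g_i|\le\delta$ and $|a_i-h_i-sw_i|\le R$, where $R$ is independent of $s$ and $h$. For $s\ge2R/\varepsilon_0$ the configuration $a$ is $2\varepsilon_0$-close. Thus, for large $s$,
$$|\widetilde Q_i(a)+s\nabla V(a_i)|\le\beta:=2\delta s.$$
Every $u$ with $\|u-a\|_\infty\le C_1\beta$ is $\varepsilon_1$-close, so $A(u)$ is $\gamma$-pinned. Proposition 10, applied to $\widetilde Q$ with coupling $s$, gives an equilibrium with a phonon gap. It satisfies $\|u-h\|_\infty\le(\|w\|_\infty+\rho)s+R$. ∎

## 7. Sharpness

**Example A: no $\theta>1$ is allowed.** Let $Q=-\Delta$ and $h_i=\lambda i_1^2g/2$, so that $-Q_i(h)=\lambda g$. If $u$ has type $h$, the means of $\Delta u$ over large cubes tend to $\lambda g$. For an equilibrium these means lie in $\lambda K$. So if $g\notin K$, there is no equilibrium of type $h$.

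**Example B: displacements of order $\lambda$ are necessary.** On $\mathbb R^2$ let
$$V(x,y)=\sin x+\chi(x)\sin y.$$
Here $\chi\not\equiv0$ is smooth and $2\pi$-periodic, is supported in $[-\frac12,\frac12]+2\pi\mathbb Z$, and satisfies $|\chi'|\le\frac14$. Then $E=\mathbb R^2$, the critical set is a union of lines, and
$$\partial_yV\ne0\ \Longrightarrow\ \partial_xV>\tfrac12.\tag{16}$$

Take $Q=-\Delta$ and $h_i=(0,|i_1|)$. Theorem 1 gives equilibria $u=(x,y)$ of type $h$ for large $\lambda$. For any such equilibrium, $y$ is not harmonic, since a harmonic function on $\mathbb Z^r$ with bounded increments is affine. By (16), $(\Delta x)_i>\lambda/2$ at some site. Hence $\|u-h\|_\infty>\lambda/(8r)$.

In particular, these equilibria cannot come from the usual anti-integrable continuation, which stays at bounded distance from $h$ as $\lambda\to\infty$.

**Example C: the interaction must be restricted.** Keep $V$ and $h$ from Example B, with $r=1$. Take the strictly convex nearest-neighbour energy $W(\xi)=\sqrt{1+|\xi|^2}$. It satisfies the hypotheses on the interaction in [T] and [DS].

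Here $|Q_i|<2$. For $\lambda\ge4$, (16) forces $\partial_yV(u_i)=0$ at every site of an equilibrium. Then
$$\frac{y_{i+1}-y_i}{\sqrt{1+|u_{i+1}-u_i|^2}}$$
is independent of $i$. So $y$ is monotone, and no equilibrium has type $h$.

**Example D: large coupling is needed even for linear types.** Let $r=d=1$, let $\alpha$ be irrational, and put
$$\Lambda=\{10n:\ n\alpha\bmod1\in[0,\tfrac12)\}.$$
This is a repetitive Delone set of finite local complexity. Let $\mathcal D(x)$ be the signed number of its points between $0$ and $x$, minus $x/20$. Equidistribution gives $\mathcal D(x)=o(|x|)$. Kesten's theorem [K] says that an interval has bounded discrepancy for the rotation by $\alpha$ only if its length lies in $\mathbb Z+\alpha\mathbb Z$. So $\mathcal D$ is unbounded.

Let $\zeta\ge0$ be smooth, even and supported in $[-\frac14,\frac14]$, with $\int\zeta=1$ and $\zeta(0)>0$. For $0<\varepsilon<\frac12$ define
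$$\psi(x)=\int_0^x\Big(1+\varepsilon\sum_{q\in\Lambda}\zeta(t-q)\Big)dt,\qquad g(x)=\psi^{-1}(\psi(x)+1).$$
The function $g+g^{-1}-2\,\mathrm{id}$ vanishes at distance at least $2$ from $\Lambda$. Near each $q\in\Lambda$ it is a translate of one fixed odd function. It therefore equals $V'$ for a potential $V=\sum_{q\in\Lambda}V_0(\cdot-q)$ with $V_0\in C_c^\infty$. This $V$ is pattern-equivariant. Each $q\in\Lambda$ is a non-degenerate critical point, with $V''(q)=2\varepsilon\zeta(0)$.

We claim that for $\lambda=1$ the standard model has no equilibrium of type $h_i=\omega i$, where $\omega=(1+\varepsilon/20)^{-1}$. The equilibrium equation reads
$$u_{i+1}-g(u_i)=g^{-1}(u_i)-u_{i-1}.$$
The right side has the sign of $u_i-g(u_{i-1})$. So $\psi(u_i)-i$ is monotone in $i$.

If $u_i=\omega i+O(1)$, then $\psi(u_i)-i=\varepsilon\mathcal D(\omega i)+O(1)$. Thus one of the two functions $\pm\mathcal D$ has all its forward increments bounded below by some $-C$. Being unbounded, it increases by more than $C+1$ across some interval. By repetitivity, disjoint copies of this interval occur with bounded gaps. This forces linear growth and contradicts $\mathcal D(x)=o(|x|)$.

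## 8. A complement for arbitrary interactions

By Example C, non-degeneracy cannot simply be deleted for the full class of interactions in [T]. A standard degree argument does weaken it, and we record this for completeness.

**Proposition 11.** *Let $V$ be recurrent. Suppose that $O$ is bounded and open, $\nabla V\ne0$ on $\partial O$, and $\deg(\nabla V,O,0)\ne0$. There are $R,m>0$ with the following property. If $Q$ is continuous in the product topology on $\{u:\|u-h\|_\infty\le R\}$ and $|Q_i(u)|<m\lambda$ there, then (1) has a solution in this set.*

*Proof.* Put $2m=\min_{\partial O}|\nabla V|$. By recurrence, for some $R$ each ball $B(h_i,R)$ contains a translate $O_i$ of $O$ on which $\nabla V$ has the same degree, with $|\nabla V|\ge m$ on $\partial O_i$.

For a finite set $F\subset\mathbb Z^r$, fix $u=h$ outside $F$. The maps $(tQ_i(u)+\lambda\nabla V(u_i))_{i\in F}$, $0\le t\le1$, have no zero on the boundary of $\prod_{i\in F}O_i$. At $t=0$ the degree is a product of nonzero integers, so there is a zero at $t=1$. Let $F$ exhaust $\mathbb Z^r$ and take a pointwise limit of a subsequence. ∎

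This contains the existence of equilibria of type $h$ in [T, Theorem 1], since a non-degenerate critical point has degree $\pm1$. It does not apply to potentials such as that of Example B, which Theorems 1–3 do cover.
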